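# Exact Brownian approximation rates and coverage errors for nonlinear stochastic approximation with Markov data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Liang and Zhang proved a functional central limit theorem for nonlinear stochastic approximation with Markov data. We determine its exact Prokhorov rate, for the whole vector path and for each fixed smooth model with enough moments. We also expand the coverage error of the associated self-normalized confidence intervals. For their polynomial normalizer this error is in general at least of order $T^{-1/3}$. A Fourier normalizer cancels a leading term and attains $T^{-1/2+o(1)}$.

## 1. Known results and what is new

Let $(\xi_t)$ be a Markov chain with kernel $P$ and invariant law $\mu$. Consider the recursion in $\mathbb R^d$
$$x_{t+1}=x_t-\eta_tH(x_t,\xi_t),\qquad \eta_t=\eta(t+1)^{-\kappa},\quad \tfrac12<\kappa<1.\tag{1}$$
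The target $x^\star$ is a root of $g(x)=\mu H(x,\cdot)$. We translate it to $0$. Let $\Phi_T$ be the polygonal path with $\Phi_T(n/T)=T^{-1/2}\sum_{t=1}^nx_t$.

The main theorem of [1] states that $\Phi_T\Rightarrow\mathcal W:=G^{-1}S^{1/2}W$. Here $G=g'(0)$, $S$ is the long-run noise covariance, and $W$ is standard Brownian motion. That paper leaves open a rate under Markov noise, coverage-error guarantees, and the choice of normalizer.

**Path approximation.** The best result I know is [2]. It treats martingale-difference noise with bounded conditional $p$th moments, and assumes $\mathbb E|x_t|^{2j}\le C\eta_t^j$. For each scalar projection, it bounds the Prokhorov distance in the Skorokhod metric by a constant times
$$\Big(T^{-\gamma_{\rm cov}}+T^{-\frac{p-2}{2(p+1)}}+T^{-\frac{1-\kappa}2}\Big)\sqrt{\log T}+T^{-\frac{(\kappa-1/2)j}{j+1}}.\tag{2}$$
The exponent $\gamma_{\rm cov}$ comes from an assumed rate of covariance stabilization. The lower bounds in [2] come from four separately constructed models.

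**The endpoint $\Phi_T(1)$.** For SGD with independent data, the Gaussian approximation rate is $T^{1/2-\kappa}+T^{\kappa-1}$ [3], and this is sharp on an example [4]. For Markov data, [5] gives Wasserstein bounds and [6] gives the optimal exponent $1/4$ for Q-learning. For scalar linear recursions, [7] obtains $T^{-\kappa/2}$ after correcting the bias and variance. The rate $T^{-1/2}$ is known for linear recursions with independent data [8]. These comparisons use a variance that is unknown in practice. Rates for feasible bootstrap intervals are known for SGD with independent data, up to nearly $T^{-1/2}$ using auxiliary recursions [3], and for linear Markov recursions [9].

**New results.**

1. Theorem 1 gives a rate for the full vector path, in the uniform metric, under Markov noise. Where (2) also applies, it improves the last exponent in (2) for every $j$ and removes the logarithm from the moment term. With only a mean-square bound and $p\ge7/2$, the best exponent rises from $1/8$ to $1/6$.
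2. The rate is exact for each fixed smooth model with enough moments.
3. Theorem 2 gives the leading terms of the coverage error, with explicit constants.
4. Corollary 3 gives a constant-memory, single-trajectory interval with coverage error $T^{-1/2+o(1)}$ for nonlinear recursions with Markov data.

## 2. Assumptions and results

The state space is standard Borel, and $x_t$ is measurable with respect to $\mathcal F_{t-1}=\sigma(\xi_0,\dots,\xi_{t-1})$. Fix a ball $\mathbb B$ centred at $0$. We require (1) only after some fixed time, and only when $x_t$ and the right side of (1) lie in $\mathbb B$. Projected algorithms are therefore included. Constants may depend on the model but not on $T$, which is taken large.

**(A1)** The chain is aperiodic. There are $p>2$, a function $w\ge1$, constants $\lambda\in(0,1)$, $L<\infty$, $\delta>0$, a set $\mathcal S$ and a probability $\nu$ such that
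$$Pw^p\le\lambda w^p+L1_{\mathcal S},\qquad P(\xi,\cdot)\ge\delta\nu\ \ (\xi\in\mathcal S),\qquad \mathbb Ew(\xi_0)^p<\infty .$$

**(A2)** Put $f=H(0,\cdot)$. For $x,x'\in\mathbb B$,
$$|f|\le Cw,\qquad |H(x,\cdot)-H(x',\cdot)|\le Cw|x-x'|,\qquad |g(x)-Gx|\le C|x|^2 .$$
All eigenvalues of $G$ have positive real part.

**(A3)** $\mathbb E|x_t|^q\le Ct^{-s}$ for some $q\ge1$ and $0<s<q$.

Call $F(x,\xi)$ *smooth with derivative $F_1(\xi)$* if $F(0,\cdot)=0$, $|F_1|\le Cw$, and on $\mathbb B$
$$|F(x,\cdot)-F(x',\cdot)-F_1(x-x')|\le Cw\,(|x|+|x'|)\,|x-x'|.$$

**(A4)** $H-f$ is smooth with derivative $A$. Moreover, $g_i(x)=(Gx)_i+x^\top Q_ix+O(|x|^3)$ for symmetric matrices $Q_i$.

By Jensen's inequality, $w$ also satisfies a drift condition. Hence $|P^kF-\mu F|\le C\varrho^kw$ whenever $|F|\le w$, for some $\varrho<1$ [11, Theorem 16.0.1]. Also $\sup_t\mathbb Ew(\xi_t)^p<\infty$, $\mu w^p<\infty$ and $Pw^2\le Cw^2$.

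Write $\hat F=\sum_{k\ge1}(P^kF-\mu F)$. Define $S$, $\Sigma$ and, under (A4), $b$ by
$$S=\mu(ff^\top+\hat ff^\top+f\hat f^\top),\qquad G\Sigma+\Sigma G^\top=S,\qquad Gb=\mu(\hat Af)-\big(\operatorname{tr}(Q_i\Sigma)\big)_{i\le d}.$$
Put
$$\beta=\eta T^{1/2-\kappa},\qquad h=\frac{T^{\kappa-1}}{\eta},\qquad \gamma_*=\min\Big\{\frac{p-2}{2(p+1)},\frac{s}{2(s+1)}\Big\}.$$
Let $\pi_T$ be the Prokhorov distance between $\Phi_T$ and $\mathcal W$ in $C([0,1],\mathbb R^d)$ with the uniform norm.

**Theorem 1.**

(a) Under (A1)–(A3), $\pi_T\le C\big(\beta+\sqrt{h\log T}+T^{-\gamma_*}\big)$.

(b) Suppose also that (A4) holds and $S\ne0$. Put $\rho_T=|b|\beta+\sqrt{h\log T}$. Then
$$c\rho_T-CT^{-\gamma_*}\le\pi_T\le C\rho_T+CT^{-\gamma_*}.$$
In particular,
$$\pi_T\asymp|b|\,T^{1/2-\kappa}+T^{-(1-\kappa)/2}\sqrt{\log T}$$
if $p\ge5$ and $s\ge1$. When $b\ne0$, it suffices that $p\ge7/2$ and $s\ge1/2$.

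(c) Under (A1), (A2) and $x_t\to0$ almost surely, $\pi_T\to0$. No moment bound on the iterates is needed.

The usual bound $\mathbb E|x_t|^2\le C\eta_t$ gives $s=\kappa>1/2$. For $b\neq0$ and $p\ge 7/2$, the best rate over $\kappa$ is then exactly $T^{-1/6}\sqrt{\log T}$, attained at $\kappa=2/3$.

### Confidence intervals

Fix $v$ with $\sigma^2:=v^\top G^{-1}SG^{-\top}v>0$. Let $\varphi_0=1,\varphi_1,\dots,\varphi_K$ be $C^2$ functions that are orthonormal in $L^2[0,1]$. Put $X_k=\int_0^1\varphi_k\,d(v^\top\Phi_T)$. For $k\ge1$, $X_k$ is observable, because $\int\varphi_k=0$ makes the target cancel.

Let $t_*$ be the $1-\alpha/2$ quantile of Student's $t_K$ law, and let $c_K$ be $t_*$ times the $t_K$ density at $t_*$. Consider the interval
$$\mathcal I_T=\frac1T\sum_{t=1}^Tv^\top x_t\ \pm\ t_*\Big(\frac1{KT}\sum_{k=1}^KX_k^2\Big)^{1/2}.$$
With normalized shifted Legendre polynomials, this is the interval $P_K$ of [1]. Indeed, integration by parts writes the projections in [1] as $-j^{-1}\int(r^j-\frac1{j+1})\,d(v^\top\Phi_T)$, and [1] whitens them by the Gram matrix of these integrands.

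Define
$$I_k=\int_0^1\varphi_k(r)r^{-\kappa}dr,\qquad \psi=\frac1K\sum_{k=1}^K\varphi_k^2-1,\qquad \tau_1=v^\top G^{-2}\Sigma v,\qquad \tau_2=v^\top G^{-2}SG^{-\top}v,$$
$$\mathsf A=I_0^2-\frac1K\sum_{k=1}^KI_k^2,\qquad \mathsf B=\tau_1\psi(1)-\kappa\tau_2\int_0^1r^{\kappa-1}\psi(r)\,dr,\qquad \delta_T=T^{-1/2}+T^{1/4-\kappa}.$$

**Theorem 2.** Suppose (A1)–(A4) hold for arbitrarily large $p$ and $s$, where $w$ may depend on $p$. Then
$$\mathbb P(v^\top x^\star\in\mathcal I_T)=1-\alpha-\frac{c_K}{\sigma^2}\Big[\mathsf A\,(v^\top b)^2\beta^2+\mathsf Bh\Big]+O\big(\beta^4+h^2+T^{o(1)}\delta_T\big).$$
The remainder is $o(\beta^2+h)$ for every $\kappa\in(1/2,1)$.

**Corollary 3.** Assume the hypotheses of Theorem 2.

(a) The coverage error of $P_K$ is $O(T^{-\min\{2\kappa-1,\,1-\kappa\}})$. If $d=1$ and $b\ne0$, then $P_K$ undercovers by exactly this order, so no $\kappa$ does better than $T^{-1/3}$.

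(b) Let $K$ be even, and use the functions $\sqrt2\cos2\pi jr$ and $\sqrt2\sin2\pi jr$ for $1\le j\le K/2$. Then $\mathsf B=0$ for every model. With $\kappa=3/4$, the coverage error is $O(T^{-1/2+o(1)})$.

**Scope.** Compared with [1], we need geometric drift with a one-step minorization, polynomial steps and a quadratic remainder. On the other hand, our conditions on $H$ are local, and (A3) replaces the path-stability assumption of [1]. The general martingale noise of [2] is not contained in (A1). We do not claim that the term $T^{-\gamma_*}$ is sharp. The Fourier interval needs $T$ to be fixed in advance. Section 7 verifies the assumptions for the Q-learning algorithms and the logistic SGD example of [1].

**Credit for tools.** We use the Poisson-equation method [12], a coupling theorem of Bashtova and Shashkin [10], and a martingale inequality of Bercu and Touati [13]. Bias terms like $b$ are known for constant step sizes [14, 15]. Series normalizers, including the Fourier one, come from econometrics [16]. Comparison with a Gaussian-driven recursion is used in [17].

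## 3. Three tools

The symbol $\Lambda$ denotes a deterministic quantity $C(\log T)^C$ that may change from line to line. An event is *negligible* if its probability is $O(T^{-k})$ for every $k$. Our bounds on such events are uniform in the deterministic weights involved, so polynomially many may be used together. Write $w_t=w(\xi_t)$.

### 3.1 Linear recursions

Lyapunov's equation gives a norm $\|\cdot\|_*$ and $c>0$ such that $\|I-uG\|_*\le1-2cu$ for small $u>0$. Put
$$\Pi_{t,n}=\prod_{i=t}^{n-1}(I-\eta_iG),\qquad e_{t,n}=\exp\Big(-c\sum_{i=t}^{n-1}\eta_i\Big).$$
Then $|\Pi_{t,n}|\le Ce_{t,n}$.

Call a positive sequence $u$ *tame* if $|\log(u_{t+1}/u_t)|\le C/t$. Sums, products, powers and minima of tame sequences are tame. Since $t\eta_t\to\infty$, a tame sequence satisfies $(u_t/u_n)^{\pm1}\le Ce_{t,n}^{-1/2}$ for $t\le n$. Therefore
$$e_{t,n}u_t\le Cu_n,\qquad\sum_{t\le n}\eta_te_{t,n}u_t\le Cu_n,\qquad\eta_t\sum_{n\ge t}e_{t,n}u_n\le Cu_t.\tag{3}$$

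We say that a vector sequence $u$ *has input* $\iota$ if
$$u_{t+1}=(I-\eta_tG)u_t+\eta_t\iota_t.\tag{4}$$

**Lemma 4.** Suppose (4) holds for $k\le t\le T$. Put $M=|u_k|/\eta_k+\max_{n\le T}|\sum_{t=k}^n\iota_t|$. Then $|u_n|\le C\eta_nM$ for $k\le n\le T+1$, and $\max_{n\le T}|\sum_{t=k}^nu_t|\le CM$.

*Proof.* We have $u_n=\Pi_{k,n}u_k+\sum_{t=k}^{n-1}c_t\iota_t$, where $c_t=\eta_t\Pi_{t+1,n}$ satisfies
$$|c_t|\le C\eta_te_{t,n},\qquad|c_{t+1}-c_t|\le C\eta_t^2e_{t,n}.\tag{5}$$
Summation by parts and (3) give the first claim.

Let $\omega_t=\eta_t^{-1}-\eta_{t-1}^{-1}$. It decreases to $0$ and is $O(t^{\kappa-1})$. Dividing (4) by $\eta_t$ and summing gives
$$G\sum_{t=k}^nu_t=\sum_{t=k}^n\iota_t+\frac{u_k}{\eta_k}-\frac{u_{n+1}}{\eta_n}+\sum_{t=k+1}^n\omega_tu_t.\tag{6}$$
Fix $k_1$ with $4|G^{-1}|\omega_{k_1}\le1$. In the last sum, the terms with $t<k_1$ contribute $O(M)$. By summation by parts, the others contribute at most $2\omega_{k_1}\max_n|\sum_{t=k}^nu_t|$. Multiply by $G^{-1}$, maximize over $n$, and absorb this term on the left. ∎

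### 3.2 Gaussian coupling

We use the following result [10, Theorem 2]. Let $R(u)$, $u\ge 0$, be a vector-valued process starting at $0$. Suppose there are times $0=T_0<T_1<\cdots$ for which the cycles (lengths together with increment paths) are i.i.d. Suppose the cycle length and the maximal increment within a cycle have finite $p$th moments, with $p>2$. Then $R$ can be coupled with a Brownian motion $B$, having the asymptotic drift and covariance of $R$, so that
$$\mathbb P\Big(\sup_{u\le T}|R(u)-B(u)|\ge y\Big)\le CTy^{-p}\qquad(T\ge1,\ y>0).$$

**Lemma 5.** Let $F$ be vector-valued with $|F|\le Cw$ and $\mu F=0$. Let $y=T^\theta$ with $0<\theta<1/2$. On an extension of the probability space there are i.i.d. centred Gaussian vectors $Z_t$, with the long-run covariance of $F$, such that
$$\mathbb P\Big(\max_{n\le T}\Big|\sum_{t=1}^n(F(\xi_t)-Z_t)\Big|>Cy\Big)\le CTy^{-p}.$$

*Proof.* Nummelin splitting [11, Chapter 5] divides the chain into an initial segment and i.i.d. cycles started from $\nu$. The kernel killed at regeneration is $P_0=P-\delta1_{\mathcal S}\otimes\nu$. For some $\lambda'<1$,
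$$P_0(w^p+L/\delta)\le\lambda w^p+L/\delta\le\lambda'(w^p+L/\delta).$$
Also $\nu w^p<\infty$ by (A1). By Minkowski's inequality, the sum of $w$ over a cycle, or over the initial segment, has a finite $p$th moment. Since $w\ge1$, so do their lengths.

Apply the quoted theorem to the sums that start at the first regeneration. The drift is zero, and the Markov-chain central limit theorem identifies the covariance. Put $Z_t=B(t)-B(t-1)$.

Except with probability $Cy^{-p}$, the sum of $w$ over the initial segment is at most $y$. Restoring that segment then adds $O(y)$ to the sums and shifts time by at most $y$. Outside a negligible event, such shifts change $B$ by at most $y$ on $[0,T]$. ∎

### 3.3 Concentration

**Lemma 6.** Each statement holds outside a negligible event.

(i) If $\phi_t$ are deterministic functions with $|\phi_t|\le M$, then
$$\max_{n\le T}\Big|\sum_{t\le n}(\phi_t(\xi_t)-\mu\phi_t)\Big|\le\Lambda\Big(M+\big(\textstyle\sum_{t\le T}\mu|\phi_t|^2\big)^{1/2}\Big).$$

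(ii) Let $d_t$ be square-integrable martingale differences, let $V_n=\sum_{t\le n}(|d_t|^2+\mathbb E[|d_t|^2\mid\mathcal F_{t-1}])$, and let $u>0$ be deterministic. On $\{V_T\le u\}$ we have $\max_{n\le T}|\sum_{t\le n}d_t|\le\Lambda\sqrt u$.

*Proof.* Work coordinatewise.

(i) Put $\ell=\lceil\log^2T\rceil$. The terms with $t<\ell$ contribute at most $2M\ell$. Split the other indices into residue classes modulo $\ell$. The states in one class are within total variation $CT\varrho^\ell$ of an i.i.d. sample from $\mu$. Apply Bernstein's inequality and a union bound over classes and endpoints.

(ii) We have $e^{z-z^2/2}\le1+z+z^2/2$ for all real $z$. Hence $\exp(a\sum_{t\le n}d_t-a^2V_n/2)$ is a supermartingale. Apply its maximal inequality with $a=\pm u^{-1/2}\log T$. ∎

## 4. Expansion of the nonlinear recursion

Assume (A1) and (A2). Write $g_2(x)=g(x)-Gx$, and shrink $\mathbb B$ so that $\|g_2(x)\|_*\le c\|x\|_*$ on it. Fix $\theta\in(1/p,1/2)$ and $0<\varepsilon\le\theta(\kappa-\frac12)/2$. Put
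$$y=T^\theta,\qquad y_-=yT^{-\varepsilon},\qquad n_0=\lceil y\rceil,\qquad N=2n_0,$$
$$m_t=\min\{y,\,T^{-\varepsilon}/\eta_t\},\qquad a_t=\sqrt{\eta_t}+\eta_tm_t,\qquad\mathcal E=T^{1-3\kappa/2}+y_- .$$
The sequences $m_t$ and $a_t$ are tame, uniformly in $T$. The first is nondecreasing and the second is nonincreasing. For $t\ge n_0-1$,
$$a_t\le CT^{-\varepsilon},\qquad a_tm_t+a_t^2/\eta_t\le Cy_-.\tag{7}$$
We have $\sum_{t\ge n_0}\eta_t^2\le CT^{-4\varepsilon}$. Consequently, for sums over $n_0\le t\le T$,
$$\sum\big((\eta_tm_t)^2+a_t^4\big)\le Cy_-^2,\qquad\sum a_t^2\le C(T^{1-\kappa}+y_-^2),\qquad\sum\eta_ta_t\le C\mathcal E.\tag{8}$$

For a small constant $\delta_0>0$, let $\Omega$ be the event on which
$$|x_{n_0}|\le\delta_0,\qquad\sum_{t=1}^{N-1}|x_t|\le y,\qquad w_t\le m_t\quad(n_0-1\le t\le T).$$
Let $\chi$ be the probability that one of the first two conditions fails. Markov's inequality gives
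$$\mathbb P(\Omega^c)\le\chi+C\sum_{t=n_0-1}^Tm_t^{-p}\le\chi+C\big(Ty^{-p}+T^{\varepsilon p}y^{1-\kappa p}\big).\tag{9}$$
The bracket tends to $0$, since its second term is at most $y^{-(\kappa p-1)/2}$. Under (A3), $\|\sum_{t<N}|x_t|\|_{L^q}\le CN^{1-s/q}$, so $\chi\le Cy^{-s}$. If instead $x_t\to0$ almost surely, then $\chi\to0$.

**In the rest of this section, bounds hold on $\Omega$ outside a negligible event.** Summation indices lie in $[n_0,T]$.

Let $c_t\ge0$ be deterministic. Lemma 6(i), applied to $c_tw^21_{\{w\le m_t\}}$, gives
$$\sum c_t(w_t^2+w_{t-1}^2)\le\Lambda\Big(\sum c_t+\max c_tm_t^2\Big).\tag{10}$$
If martingale differences satisfy $|d_t|\le c_t(w_t+w_{t-1})$, then (10), $Pw^2\le Cw^2$ and Lemma 6(ii) give
$$\max_n\Big|\sum_{t\le n}d_t\Big|\le\Lambda\Big(\big(\textstyle\sum c_t^2\big)^{1/2}+\max c_tm_t\Big).\tag{11}$$
If $|\phi|\le Cw^2$, then
$$\max_n\Big|\sum_{t=N}^n\eta_t(\phi(\xi_t)-\mu\phi)\Big|\le\Lambda y_-.\tag{12}$$
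To prove (12), apply Lemma 6(i) to $\eta_t\phi1_{\{w\le m_t\}}$. These functions are bounded by $Cy_-$, and their second moments sum to at most $C\sum(\eta_tm_t)^2\le Cy_-^2$. Truncation changes the means in total by at most $C\sum\eta_tm_t^{2-p}\le Cy_-\sum m_t^{-p}\le Cy_-$.

Now let $F(x,\xi)$ satisfy the envelope and Lipschitz bounds imposed on $H$ in (A2). Put $\bar F(x,\cdot)=F(x,\cdot)-\mu F(x,\cdot)$. Geometric ergodicity shows that $\hat F$ satisfies the same bounds, and that $\hat F$ is smooth with derivative $\hat F_1$ if $F$ is smooth. Define
$$d_t^F=(\bar F+\hat F)(x_t,\xi_t)-\hat F(x_t,\xi_{t-1}),$$
with $d_t^F=0$ if $x_t\notin\mathbb B$. These are martingale differences, because $P(\bar F+\hat F)=\hat F$. While the iterates lie in $\mathbb B$, any matrix weights $c_t$ satisfy
$$\begin{aligned}\sum_{t=k}^nc_t\bar F(x_t,\xi_t)={}&\sum_{t=k}^nc_td_t^F+c_k\hat F(x_k,\xi_{k-1})-c_n\hat F(x_n,\xi_n)\\&+\sum_{t=k}^{n-1}\big[c_{t+1}\hat F(x_{t+1},\xi_t)-c_t\hat F(x_t,\xi_t)\big].\end{aligned}\tag{13}$$

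Put $\Delta_t=H(x_t,\xi_t)-f(\xi_t)-Gx_t$. Whenever (1) holds, $x$ has input $-f(\xi_t)-\Delta_t$.

**Lemma 7.** If $\delta_0$ is small enough, (1) holds for $n_0\le t\le T$. Moreover, for $N\le n\le T+1$,
$$|x_n|\le\Lambda a_n,\qquad\Big|\sum_{t=N}^{n-1}\eta_t\Pi_{t+1,n}\Delta_t\Big|\le\Lambda a_n^2.$$

*Proof.* Suppose inductively that $x_t\in\frac12\mathbb B$ for $n_0\le t<n$. At those times $\eta_t|H(x_t,\xi_t)|\le CT^{-\varepsilon}$. So (1) holds, and $|x_{t+1}-x_t|\le C\eta_tw_t$.

Let $\zeta_n=\sum_{t=n_0}^{n-1}\eta_t\Pi_{t+1,n}\bar H(x_t,\xi_t)$. Expand it by (13), and use (3) and (5):

- The martingale is at most $\Lambda a_n$ by (11). This bound does not use the induction hypothesis.
- The boundary terms are at most $C\eta_nm_n$.
- The last sum is at most $C\sum\eta_t^2e_{t,n}w_t^2\le\Lambda a_n^2$ by (10).

Thus $|\zeta_n|\le\Lambda a_n$, and likewise at earlier times. The sequence $u=x+\zeta$ has input $-g_2(x_t)$, so
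$$\|u_{t+1}\|_*\le(1-c\eta_t)\|u_t\|_*+c\eta_t\|\zeta_t\|_* .$$
By (3), $|x_n|\le C\delta_0e_{n_0,n}+\Lambda a_n$. This puts $x_n$ in $\frac12\mathbb B$ and closes the induction. Since $e_{n_0,N}$ is smaller than every power of $T^{-1}$, the first bound follows.

From now on we may multiply martingale differences by the predictable indicator $1_{\{|x_t|\le\Lambda a_t\}}$ before applying (11). For $t\ge N$ this changes nothing on the event under consideration.

For the second bound, write $\Delta_t=g_2(x_t)+\bar F(x_t,\xi_t)$ with $F=H-f$. The $g_2$ part is at most $\Lambda a_n^2$ by (3). For the other part, repeat the three estimates above. Since $|F(x,\cdot)|\le C|x|w$, the first two gain a factor $\Lambda a_n$. The third is already at most $\Lambda a_n^2$. ∎

By (7), (8) and (11), martingale differences indexed by $t\ge N$ satisfy
$$\begin{aligned}|d_t|\le C|x_t|(w_t+w_{t-1})&\ \Longrightarrow\ \max_n\Big|\sum_{t=N}^nd_t\Big|\le\Lambda(T^{(1-\kappa)/2}+y_-),\\ |d_t|\le C(a_t+|x_t|)|x_t|(w_t+w_{t-1})&\ \Longrightarrow\ \max_n\Big|\sum_{t=N}^nd_t\Big|\le\Lambda y_-.\end{aligned}\tag{14}$$

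The next proposition is the main estimate. It splits the accumulated nonlinearity into a deterministic drift, an explicit martingale and a small error.

**Proposition 8.** The following hold uniformly in $N\le n\le T$, with sums over $N\le t\le n$.

(a) $|\sum\Delta_t|\le CT^{1-\kappa}+\Lambda y_-$.

(b) Under (A4), there is a fixed matrix function $D(\xi)$ with $|D|\le Cw$ and $\mu D=0$ such that, writing $D_t=D(\xi_t)+\hat D(\xi_t)-\hat D(\xi_{t-1})$,
$$\Big|\sum(\Delta_t+\eta_tGb-D_tx_t)\Big|\le\Lambda\mathcal E.$$

*Proof.* **Step 1: smooth functions.** We show that every smooth $F$ satisfies
$$\sum\bar F(x_t,\xi_t)=\sum d_t^{F_1}x_t-\mu(\hat F_1f)\sum\eta_t+O(\Lambda\mathcal E).\tag{15}$$
Use (13) with $c_t=1$. The boundary terms are at most $\Lambda\max a_tm_t\le\Lambda y_-$. The second line of (14) applies to $d_t^F-d_t^{F_1}x_t$. Finally,
$$\hat F(x_{t+1},\xi_t)-\hat F(x_t,\xi_t)=-\eta_t(\hat F_1f)(\xi_t)+O(\Lambda\eta_ta_tw_t^2).$$
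The errors sum to $O(\Lambda\mathcal E)$ by (7), (8) and (10). The main term is handled by (12). This proves (15).

**Step 2: quadratic forms.** Given a symmetric matrix $B$, let $R$ be the symmetric solution of $G^\top R+RG=B$. Under (A2) alone, $F(x,\xi)=2x^\top RH(x,\xi)$ is smooth with derivative $2f^\top R$. Its mean is $x^\top Bx+O(|x|^3)$. By (1),
$$F(x_t,\xi_t)=\frac{x_t^\top Rx_t-x_{t+1}^\top Rx_{t+1}}{\eta_t}+\eta_t(f^\top Rf)(\xi_t)+O(\Lambda\eta_ta_tw_t^2).$$
The fractions sum to $O(\Lambda y_-)$ by summation by parts, since $|x_t|^2/\eta_t\le\Lambda y_-$ and $\omega_t\eta_t\le C/t$. Hence
$$\sum F(x_t,\xi_t)=\mu(f^\top Rf)\sum\eta_t+O(\Lambda\mathcal E).$$
Subtract (15), and note that $\mu(f^\top Rf+2\hat f^\top Rf)=\operatorname{tr}(RS)=\operatorname{tr}(B\Sigma)$. With $\Xi=\sum_{t=N}^T|x_t|^3$, we obtain
$$\sum x_t^\top Bx_t=\operatorname{tr}(B\Sigma)\sum\eta_t-2\sum(d_t^f)^\top Rx_t+O(\Lambda\mathcal E+\Xi).\tag{16}$$

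**Step 3: the cubic term.** Take $B=I$. Since (16) is uniform in $n$, we may sum it by parts against the nonincreasing weights $a_t$. By (8) and the second line of (14),
$$\Xi\le\Lambda\sum_{t=N}^Ta_t|x_t|^2\le\Lambda\mathcal E+\Lambda a_N\Xi .$$
Because $\Lambda a_N\to0$, we get $\Xi\le\Lambda\mathcal E$.

**Step 4: conclusion.** Recall that $\Delta_t=g_2(x_t)+\bar F(x_t,\xi_t)$ with $F=H-f$.

For (a), equations (16) and (14) give $\sum|g_2(x_t)|\le CT^{1-\kappa}+\Lambda y_-$. Apply (13) to $F$ with $c_t=1$. The martingale is bounded by (14), and the boundary terms by $\Lambda y_-$. By (12), the last sum is at most $C\sum\eta_tw_t^2\le CT^{1-\kappa}+\Lambda y_-$.

For (b), apply (15) to $F$, and apply (16) with $B=Q_i$ and the corresponding solution $R_i$. The deterministic terms add up to $-Gb\sum\eta_t$. The martingale terms add up to $\sum D_tx_t$, where the $i$th row of $D$ is the $i$th row of $A-\mu A$ minus $2f^\top R_i$. ∎

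## 5. Proof of Theorem 1

### Comparison with a Gaussian path

Apply Lemma 5 to $-f$, obtaining $Z_t\sim\mathcal N(0,S)$. Let $z$ have input $Z$, with $z_1=0$. By (3), $\mathbb E|z_t|^2\le C\eta_t$. So with probability $1-O(T^{-1})$,
$$|z_t|\le C\sqrt{\eta_t\log T}\qquad(t\le T+1).\tag{17}$$
Let $\Psi_T$ be the polygonal path with $\Psi_T(n/T)=T^{-1/2}\sum_{t=1}^n(z_t+\eta_tb)$. In parts (a) and (c), set $b=0$ in this definition and below.

For $t\ge N$, the sequence $u_t=x_t-z_t-\eta_tb$ has input
$$(-f(\xi_t)-Z_t)-(\Delta_t+\eta_tGb)+O(1/t).\tag{18}$$
The definition of $\Omega$, Lemma 7 and (17) give $|u_N|/\eta_N+\sum_{t<N}|u_t|\le Cy$.

For (a) and (b), put $\gamma=\min\{\gamma_*,1/4\}$ and $\theta=1/2-\gamma$. The definition of $\gamma_*$ gives $Ty^{-p}\le T^{-\gamma}$ and $y^{-s}\le T^{-\gamma}$. Also $\theta p\ge3p/(2p+2)>1$, so $\theta\kappa p>1/2$. For small $\varepsilon$, therefore, $T^{\varepsilon p}y^{1-\kappa p}\le yT^{-1/2}=T^{-\gamma}$. By (9) and Lemma 5, all the exceptional events together have probability $O(T^{-\gamma})$.

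Since $\theta\ge1/4$ and $\kappa>1/2$, we have $\Lambda(\mathcal E+T^{(1-\kappa)/2})=o(y)$. Lemma 4, Proposition 8 and (14) now show that, with probability $1-O(T^{-\gamma})$,
$$\|\Phi_T-\Psi_T\|_\infty\le\begin{cases}C(\beta+T^{-\gamma})&\text{in case (a)},\\ CT^{-\gamma}&\text{in case (b)}.\end{cases}\tag{19}$$
In case (c), take any $\theta\in(1/p,1/2)$. Since $\chi\to0$, the same argument gives $\|\Phi_T-\Psi_T\|_\infty\to0$ in probability.

### Upper bound for the Gaussian path

By (6) and (17),
$$\max_{n\le T}\Big|\sum_{t\le n}(z_t-G^{-1}Z_t)\Big|\le CT^{\kappa/2}\sqrt{\log T}.$$
The drift of $\Psi_T$ has norm $O(|b|\beta)$. Fill in the walk $T^{-1/2}G^{-1}\sum Z_t$ with Brownian bridges. This produces $\mathcal W$, at distance $O(\sqrt{\log T/T})$ with probability $1-O(T^{-1})$. Hence the Prokhorov distance $\pi_T'$ between $\Psi_T$ and $\mathcal W$ is at most $C(|b|\beta+\sqrt{h\log T})$.

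Since $T^{-1/4}=o(\sqrt h)$, this proves (a), (c) and the upper bound in (b).

### Lower bound for the Gaussian path

*The drift.* Suppose $b\ne0$ and let $u=b/|b|$. The Gaussian variable $u^\top\Psi_T(1)$ has mean $M\asymp|b|\beta\to0$, so it is at least $M$ with probability at least $1/2$. But $\mathbb P(u^\top\mathcal W(1)\ge M/2)\le1/2-cM$. Thus $\pi_T'\ge c|b|\beta$.

*Local smoothness.* Since $S\ne0$, there is a unit vector $u$ for which $u^\top\mathcal W$ is nondegenerate. Fix $a>0$ and place a grid of mesh $ah$ on $[1/2,1]$.

By (17), with probability tending to one, $\Psi_T$ has Lipschitz constant at most $C_1\sqrt{\log T/h}$ on $[1/2,1]$. All its grid increments are then at most $C_1a\sqrt{h\log T}$.

The process $u^\top\mathcal W$ has about $1/(2ah)$ independent Gaussian grid increments. Since $\log(1/h)\asymp\log T$, with probability tending to one the largest exceeds $c_1\sqrt{ah\log T}$. Neither $c_1$ nor $C_1$ depends on $a$.

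Choose $a$ with $c_1\sqrt a>C_1a$. The two sets of paths just described are then at uniform distance at least $c\sqrt{h\log T}$. Hence $\pi'_T\ge c\sqrt{h\log T}$.

Together these bounds give $\pi_T'\ge c\rho_T$. The triangle inequality and (19) give the lower bound in (b).

Finally, $p\ge5$ and $s\ge1$ give $\gamma_*\ge1/4$. Similarly, $p\ge7/2$ and $s\ge1/2$ give $\gamma_*\ge1/6$, and $T^{-1/6}=o(\rho_T)$ for every $\kappa$ when $b\ne0$. ∎

## 6. Proof of Theorem 2 and Corollary 3

Fix an arbitrarily small $\theta>0$. Take $p$ and $s$ so large that all exceptional events have probability $O(T^{-1})$. In this section, $U\lesssim u$ means that $|U|\le y^{C}u$ with probability $1-O(T^{-1})$, simultaneously over the indices involved. The exponent $C$ is absolute, so $y^C$ is an arbitrarily small power of $T$.

Let $\varphi=(\varphi_0,\dots,\varphi_K)^\top$ and $\bar\varphi_t=T\int_{(t-1)/T}^{t/T}\varphi$. Then $X=(X_0,\dots,X_K)^\top=T^{-1/2}\sum_t\bar\varphi_tv^\top x_t$.

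Apply Lemma 5 to the pair $(-f,D)$, obtaining i.i.d. Gaussian pairs $(Z_t,Y_t)$. Define $z$ as before, and put
$$\Gamma_j=\eta_j\sum_{t=j+1}^T\bar\varphi_tv^\top\Pi_{j+1,t},\qquad X^\circ=\frac1{\sqrt T}\sum_{t=1}^T\bar\varphi_tv^\top z_t=\frac1{\sqrt T}\sum_{j=1}^T\Gamma_jZ_j,$$
$$\bar X=\frac{v^\top b}{\sqrt T}\sum_{t=1}^T\bar\varphi_t\eta_t=(v^\top b)\,\beta\,(I_0,\dots,I_K)^\top+O(T^{-1/2}).$$

The sequence $\bar\varphi_t$ has bounded total variation. Lemma 4 therefore gives $|\sum_j\Gamma_j\iota_j|\le C\max_n|\sum_{j\le n}\iota_j|$ for every sequence $\iota$. The partial sums of $\iota$ can be chosen freely. So summation by parts shows that $\Gamma_j$ is bounded and has bounded total variation, uniformly in $T$.

### 6.1 The covariance

**Lemma 9.** For $0\le k,l\le K$,
$$\operatorname{Cov}(X_k^\circ,X_l^\circ)=\sigma^21_{\{k=l\}}+h\Big[\kappa\tau_2\int_0^1r^{\kappa-1}\varphi_k\varphi_l\,dr-\tau_1\varphi_k(1)\varphi_l(1)\Big]+O(h^2).$$

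*Proof.* For one function $\phi=\varphi_k$, let $B_j=\sum_{t=j+1}^T\bar\phi_t\Pi_{j+1,t}$. Then $B_T=0$ and $B_{j-1}=\bar\phi_jI+(I-\eta_jG)B_j$.

Put $u(t)=\phi(t/T)(t+1)^\kappa/\eta$. Then $u'(t)=O((t+1)^{\kappa-1})$ and $u''(t)=O((t+1)^{\kappa-2})$. The matrices
$$\tilde B_j=G^{-1}u(j)+G^{-2}u'(j)/\eta_j$$
satisfy the same recursion as $B_j$, up to an error $O(T^{-1}+j^{2\kappa-2})=O(j^{2\kappa-2})$. Solve backward for $B_j-\tilde B_j$ and use (3):
$$\eta_jB_j=G^{-1}\phi(j/T)+G^{-2}u'(j)-\eta_j\Pi_{j+1,T+1}\tilde B_T+O(j^{2\kappa-2}).\tag{20}$$
Here $\tilde B_T=(G^{-1}\phi(1)+O(h))/\eta_T$, and the third term is $O(e^{-c'(T-j)\eta_T})$.

The covariance equals $T^{-1}\sum_jv^\top(\eta_jB_j^{(k)})S(\eta_jB_j^{(l)})^\top v$. Insert (20), and write $\zeta=\varphi_k(1)\varphi_l(1)$. Note that $T^{-1}=O(h^2)$. Up to $O(h^2)$, the products contribute as follows.

- *First with first:* a Riemann sum gives $\sigma^21_{\{k=l\}}$.
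- *First with second, in both orders:* comparison with an integral, with error $O(T^{-1})$, gives
$$h\tau_2\int_0^1\big[\varphi_k(r^\kappa\varphi_l)'+\varphi_l(r^\kappa\varphi_k)'\big]dr=h\tau_2\Big[\zeta+\kappa\int_0^1r^{\kappa-1}\varphi_k\varphi_l\,dr\Big].$$
- *First with third, in both orders:* replacing $\phi(j/T)$ by $\phi(1)$ costs $O(h^2)$. Since $\sum_j\eta_j\Pi_{j+1,T+1}=G^{-1}(I-\Pi_{1,T+1})$, the contribution is $-2h\tau_2\zeta$.
- *Third with third:* this involves $\sum_j\eta_j^2\Pi_{j+1,T+1}S\Pi_{j+1,T+1}^\top=\operatorname{Cov}(z_{T+1})$. The matrix $\eta_t\Sigma$ solves the recursion for $\operatorname{Cov}(z_t)$ with error $O(\eta_t/t)$. So (3) gives $\operatorname{Cov}(z_{T+1})=\eta_T\Sigma+O(1/T)$. The contribution is $h\zeta\,v^\top G^{-1}\Sigma G^{-\top}v$, which equals $h\zeta(\tau_2-\tau_1)$ by the equation for $\Sigma$.

Every other product is $O(j^{2\kappa-2}+j^{\kappa-1}e^{-c'(T-j)\eta_T})$. Its average over $j$ is $O(h^2)$, because $\kappa>1/2$. Adding the contributions proves the lemma. ∎

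### 6.2 Decoupling the second-order term

The martingale in Proposition 8 contributes about $T^{-\kappa/2}$ to $X$, which is too large to discard. We show that it is nearly independent of $X^\circ$.

**Lemma 10.** There is a random vector $J'$, independent of $X^\circ$, such that
$$X-(X^\circ+\bar X-J')\lesssim\delta_T,\qquad J'\lesssim T^{-\kappa/2}.$$

*Proof.* Let $\tilde u$ have input $D_tx_t$ for $t\ge N$, with $\tilde u_t=0$ for $t\le N$. By (18), Proposition 8(b) and Lemma 4, the partial sums of $x_t-z_t-\eta_tb+\tilde u_t$ are $\lesssim1+T^{1-3\kappa/2}$. This is at most $1+T^{3/4-\kappa}=\sqrt T\delta_T$. Summation by parts against $\bar\varphi_t$ gives
$$X-(X^\circ+\bar X-J_0)\lesssim\delta_T,\qquad J_0:=\frac1{\sqrt T}\sum_{t=N}^T\Gamma_tD_tx_t.\tag{21}$$
By (14), $J_0\lesssim T^{-\kappa/2}$. Since $\delta_T\le2T^{-\kappa/2}$, it remains to find $J'$ independent of $X^\circ$ with $J_0-J'\lesssim\delta_T$.

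**Step 1: local estimates.** For $N\le t'\le t\le T$ with $t-t'\le2\sqrt t$,
$$x_t-z_t\lesssim\eta_t,\qquad x_t-x_{t'}\lesssim\eta_tt^{1/4}.\tag{22}$$
Indeed, $x-z$ has input $(-f(\xi_t)-Z_t)-\Delta_t$. Lemma 4 bounds the effect of the first part and of the initial value by $C\eta_ty$. Lemma 7 bounds the effect of $\Delta$ by $\Lambda a_t^2\lesssim\eta_t$. This proves the first estimate. For the second, Gaussian tail bounds and (17) give
$$z_t-z_{t'}=\sum_{j=t'}^{t-1}\eta_j(Z_j-Gz_j)\lesssim\eta_tt^{1/4}+t^{1/2}\eta_t^{3/2}\le C\eta_tt^{1/4}.$$

**Step 2: a Gaussian quadratic form.** Put $[t]=\max\{N,\lfloor\sqrt t\rfloor^2\}$ and $J=T^{-1/2}\sum_{t=N}^T\Gamma_tY_tz_{[t]}$. Then
$$\sqrt T(J_0-J)=\sum\Gamma_tD_t(x_t-x_{[t]})+\sum\Gamma_t(D_t-Y_t)x_{[t]}+\sum\Gamma_tY_t(x_{[t]}-z_{[t]}).$$

The first sum is a martingale in the filtration of the chain. Insert the predictable indicator that $x_t-x_{[t]}$ obeys (22). By (11), the sum is $\lesssim1+(\sum\eta_t^2t^{1/2})^{1/2}\lesssim1+T^{3/4-\kappa}$.

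For the second sum, the partial sums of $D_t-Y_t$ are $\lesssim1$. This follows from Lemma 5, because the $\hat D$ terms telescope to $O(y)$ on $\Omega$. By (22), the total variation of $t\mapsto\Gamma_t\otimes x_{[t]}$ is
$$\lesssim1+\sum_{k\le\sqrt T}k^{1/2-2\kappa}\lesssim1+T^{3/4-\kappa}.$$
Summation by parts gives the same bound for the second sum.

In the third sum, group the indices with $\lfloor\sqrt t\rfloor=k$. The Gaussian sum of $\Gamma_tY_t$ over this block is $\lesssim k^{1/2}$, while $x_{[t]}-z_{[t]}\lesssim k^{-2\kappa}$. The total is again $\lesssim1+T^{3/4-\kappa}$. Hence $J_0-J\lesssim\delta_T$.

**Step 3: regression on $X^\circ$.** The variables $Y_t$, $z_t$ and $X^\circ$ are jointly Gaussian. By Lemma 9, $\operatorname{Cov}(X^\circ)\to\sigma^2I$. By (3) and the boundedness of $\Gamma_j$, the covariances of $Y_t$ and $z_t$ with $X^\circ$ are $O(T^{-1/2})$. Thus
$$Y_t=Y_t'+T^{-1/2}L_t(X^\circ),\qquad z_t=z_t'+T^{-1/2}L_t'(X^\circ),$$
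where $L_t,L_t'$ are uniformly bounded deterministic linear maps and the family $(Y',z')$ is independent of $X^\circ$.

Put $J'=T^{-1/2}\sum\Gamma_tY_t'z'_{[t]}$. Then
$$J-J'=\frac1T\sum\Gamma_tL_t(X^\circ)z_{[t]}+\frac1T\sum\Gamma_tY_t'L'_{[t]}(X^\circ).$$
Expand in the coordinates of $X^\circ$, which are $\lesssim1$. Each coefficient is $T^{-1}$ times a linear combination, with bounded deterministic weights, of the $z_{[t]}$ or of the $Y_t'$.

Such combinations are centred Gaussian with variance $O(T)$. For $Y'$, this holds because the $Y_t$ are independent and taking regression residuals reduces variance. For $z_{[t]}$, the coefficient of $Z_j$ is at most $C\eta_j\sum_{t>j}e_{j,t}\le C$, since $\sum_{i=[t]}^{t-1}\eta_i\le C$. Therefore $J-J'\lesssim T^{-1/2}$. ∎

### 6.3 Proof of Theorem 2

The interval covers exactly when $X$ lies in the cone
$$\mathcal A=\Big\{u\in\mathbb R^{K+1}:\ |u_0|\le t_*K^{-1/2}|(u_1,\dots,u_K)|\Big\}.$$
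Given $J'$ and $X_1^\circ,\dots,X_K^\circ$, the variable $X_0^\circ$ has a uniformly bounded density. Lemma 10 therefore gives
$$\mathbb P(X\in\mathcal A)=\mathbb P(X^\circ+\bar X-J'\in\mathcal A)+O(y^C\delta_T).$$

Let $\mathcal P(m,E)$ be the probability of $\mathcal A$ under $\mathcal N(m,I+E)$. It is smooth near $(0,0)$, and we identify its Taylor expansion there.

The cone is invariant under a sign change of any coordinate. Hence all terms odd in $m$ vanish, as do the terms $E_{kl}$ and $m_km_l$ with $k\ne l$. Differentiating the Gaussian density shows that $E_{kk}$ and $m_k^2$ have the same coefficient. For $k=0$ this coefficient is $-c_K$, the derivative at $u=0$ of $\mathbb P(\sqrt{1+u}\,|t_K|\le t_*)$. The other $K$ coefficients are equal by symmetry. All $K+1$ sum to zero, because $\mathcal A$ is a cone. So
$$\mathcal P(m,E)=1-\alpha-c_K\Big[E_{00}+m_0^2-\frac1K\sum_{k=1}^K(E_{kk}+m_k^2)\Big]+O(|E|^2+|m|^4).$$

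Apply this conditionally on $J'$, with $m=(\bar X-J')/\sigma$ and $E=\sigma^{-2}\operatorname{Cov}(X^\circ)-I$. Lemma 9 gives $|E|=O(h)$ and
$$E_{00}-\frac1K\sum_{k=1}^KE_{kk}=\frac{\mathsf Bh}{\sigma^2}+O(h^2).$$
Lemma 10 gives
$$\sigma^2m_k^2-(v^\top b)^2\beta^2I_k^2\lesssim\beta T^{-\kappa/2}+T^{-\kappa}\le C\delta_T.$$
Averaging over $J'$ proves the expansion, since $\theta$ is arbitrary.

For the last assertion, $\delta_T$ is polynomially smaller than $\beta^2$ when $\kappa<3/4$, and polynomially smaller than $h$ when $\kappa>5/8$. ∎

### 6.4 Proof of Corollary 3

(a) The upper bound is immediate from Theorem 2. For the Legendre system, the classical moment formula gives
$$I_k^2=(2k+1)\,I_0^2\prod_{i=1}^k\Big(\frac{i-1+\kappa}{i+1-\kappa}\Big)^2 .$$
If $\kappa\le2/3$, then
$$\frac{I_k^2}{I_{k-1}^2}\le\frac{(2k+1)(3k-1)^2}{(2k-1)(3k+1)^2}<1,$$
so $\mathsf A>0$.

Next, $\varphi_k^2\le\varphi_k(1)^2=2k+1$, so $\psi\le\psi(1)=K+1$. Since $\int\psi=0$,
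$$\kappa\int_0^1r^{\kappa-1}\psi\,dr=\kappa\int_0^1(r^{\kappa-1}-1)\psi\,dr\le(1-\kappa)(K+1).$$
If $d=1$, then $\tau_2=2\tau_1>0$, and hence $\mathsf B\ge(2\kappa-1)(K+1)\tau_1>0$.

Thus, when $d=1$ and $b\ne0$, both terms in the bracket of Theorem 2 are positive for $\kappa\le2/3$. For $\kappa>2/3$, the positive term $\mathsf Bh$ dominates.

(b) Here $\psi\equiv0$, because $\cos^2+\sin^2=1$. So $\mathsf B=0$. At $\kappa=3/4$, each of $\beta^2$, $h^2$ and $\delta_T$ has order $T^{-1/2}$. ∎

The lower bound on $\mathsf B$ grows linearly in $K$. This is consistent with the loss of coverage for larger $K$ seen in the experiments of [1].

## 7. Verifying the assumptions

**Proposition 11.** Suppose the iterates stay in a fixed bounded set $\mathcal C$. Suppose that, for arbitrarily large $p$, (A1) holds and the envelope and Lipschitz bounds of (A2) hold on $\mathcal C$, with $0\in\mathcal C$. Let $V:\mathbb R^d\to\mathbb R$ have a Lipschitz gradient, and suppose $V(x)\ge c|x|^2$ and $\nabla V^\top g\ge cV$ on $\mathcal C$. Assume that after some fixed time
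$$V(x_{t+1})\le V(x_t-\eta_tH(x_t,\xi_t)),\qquad|x_{t+1}-x_t|\le\eta_t|H(x_t,\xi_t)|.$$
Then (A3) holds for arbitrarily large $s$.

*Proof.* With $F=\nabla V^\top H$,
$$V(x_{t+1})\le(1-c\eta_t)V(x_t)-\eta_t\bar F(x_t,\xi_t)+C\eta_t^2w_t^2 .$$
Take $\theta=1/4$ and iterate from $n_0$ to $T$. Bound the weighted sum of $\bar F$ exactly as $\zeta_n$ was bounded in Lemma 7, with $\mathcal C$ in place of $\mathbb B$ and the scalar $c$ in place of $G$. Bound the last term by (10). These estimates use only the part $\{w_t\le m_t\}$ of $\Omega$.

They give $V(x_T)\le\Lambda a_T\le\Lambda T^{-\kappa/2}$. By taking $p$ large, the exceptional probability is $O(T^{-k})$ for any prescribed $k$. Since the iterates are bounded and $\kappa>1/2$, we get $\mathbb E|x_T|^q\le CT^{-q/8}$ for every $q\ge1$. ∎

Consider the following examples of [1], under their assumptions there and with polynomial step sizes.

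**The chains.** For Q-learning take $\xi_t=(S_t,A_t,R_t,S_{t+1})$. This chain is uniformly ergodic, and fixing its last coordinate gives an atom. So (A1) holds for every $p$ with a bounded $w$. For logistic SGD with Gaussian autoregressive covariate $z$, take $w=1+|z|^4$ and let $\mathcal S$ be a large ball in $z$.

**Smoothness.** When greedy actions are unique, the tabular and linear Q-learning updates are affine near the target. The entropy-regularized and logistic updates are smooth, with their first three derivatives bounded by $Cw$. The eigenvalue condition is checked in [1]. So (A2) and (A4) hold.

**Stability.** For projected linear Q-learning and projected logistic SGD, [1] shows that $x^\top g(x)\ge c|x|^2$ on the projection set. Take $V=|x|^2$.

For tabular and entropy-regularized Q-learning, the iterates are bounded [1]. Here $g_i(x)=\varpi_i(x_i-\mathcal T_i(x))$, with visiting probabilities $\varpi_i>0$ and $|\mathcal T(x)|_\infty\le\gamma_0|x|_\infty$ for the discount factor $\gamma_0<1$. Choose an even $k$ with $\gamma_0d^{1/k}<1$, and put $V=(\sum_ix_i^k/\varpi_i)^{2/k}$. This function is homogeneous of degree two and smooth away from $0$, so its gradient is Lipschitz. Hölder's inequality gives
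$$\nabla V^\top g\ge2V^{1-k/2}(1-\gamma_0d^{1/k})\sum_ix_i^k\ge cV.$$

Hence (A1)–(A4) hold with arbitrarily large $p$ and $s$ in all four examples. The LoRA recursion of [1] has an additional $\eta_t^2$ term and is not treated here.
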